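\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainlemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\td}{td}

\begin{document}
\title{A Short Route from Schanuel's Conjecture\\ to Shapiro's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D'Aquino, Macintyre and Terzo that Schanuel's Conjecture implies Shapiro's Conjecture. Apart from textbook algebra, it uses only the finiteness theorem for unit equations.
\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic $0$ with a homomorphism $x\mapsto e^x$ from $(K,+)$ to $K^\times$ whose kernel is an infinite cyclic group $\Z\omega$. The basic example is $\C$, with $\omega=2\pi i$. An \emph{exponential polynomial} is a function on $K$ given by
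\begin{equation}\label{exp}
f(z)=\lambda_1e^{\mu_1z}+\cdots+\lambda_Ne^{\mu_Nz},
\end{equation}
with nonzero coefficients $\lambda_i\in K$ and distinct exponents $\mu_i\in K$. The empty sum is allowed. We write $\E$ for the ring of these functions. The following problem, posed over $\C$, goes back to Shapiro \cite{Shapiro}.

\medskip
\noindent\textbf{Shapiro's Conjecture:} Two elements of $\E$ that share infinitely many zeros have a common divisor in $\E$ with infinitely many zeros.
\medskip

Van der Poorten and Tijdeman \cite{PT} settled it over $\C$ when one of the two is \emph{simple}, that is, a polynomial in a single $e^{\mu z}$ up to a unit. The general case is known only under the following hypothesis on $K$, which holds in Zilber's fields \cite{Zilber} and is open for $\C$. Here $\td_L$ denotes transcendence degree over $L$.

\medskip
\noindent\textbf{Schanuel's Conjecture (SC):} If $x_1,\dots,x_n\in K$ are linearly independent over $\Q$, then $\td_\Q(x_1,\dots,x_n,e^{x_1},\dots,e^{x_n})\ge n$.
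\medskip

D'Aquino, Macintyre and Terzo \cite{DMT} deduced Shapiro's Conjecture from (SC) whenever $K$ is algebraically closed and the exponential is surjective. (For exponential polynomials over the algebraic numbers see Shkop \cite{Shkop}.) They use Ritt's factorization theorem \cite{Ritt} to separate a simple case from an irreducible case, and treat the first by the Skolem--Mahler--Lech Theorem. In the second, the hard step is to find infinitely many common zeros in a finite dimensional $\Q$-space. For this they use the theorem of Bombieri, Masser and Zannier on anomalous subvarieties \cite{BMZ} and Ramsey's Theorem. An induction based on the unit equation theorem \cite{ESS} ends their proof.

Two recent papers reprove the implication within more general results. D'Aquino and Eterovi\'c \cite{DE} allow polynomial coefficients. Yao \cite{Yao}, over $\C$, also allows polynomials in the exponents; his argument passes through quotient tori, Laurent's theorem, $p$-adic interpolation and Ax's theorem.\footnote{This description follows the outline in \cite[\S1.3]{Yao}. The proofs of \cite{DE} were not available to us.} We do not treat these extensions. Zilber \cite{Zsums} studies overdetermined systems of exponential sums under (SC), also by means of the theorems of Laurent and Ax.

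We prove the theorem of \cite{DMT} using, of its five tools, only the unit equation theorem. There is no division into cases and no induction. We need neither algebraic closedness nor surjectivity.

Section 2 replaces Ritt's theory by a greatest common divisor of Laurent polynomials. Section 3 deals, unconditionally, with common zeros in a finite dimensional space. In Section 4 we use (SC) to choose a finite dimensional $\Q$-space $U$. In Section 5 we show that each common zero $s$ of a coprime pair $f,g$ satisfies
\[
(\mu_i-\mu_j)s\in U\quad\text{for some } i\ne j,
\]
where the $\mu_i$ are the exponents of $f$. The main result, Theorem \ref{main}, follows at once.

This last display is what makes anomalous subvarieties and Ramsey's Theorem unnecessary, and the direct way of reaching it is our contribution. The ingredients have earlier sources. The plan of proving finite dimensionality and then using unit equations is that of \cite{DMT}, as is the count $1+(D-2)<D$ in Section 5. Minimizing a predimension is Hrushovski's device \cite{Hrushovski}, brought to exponential fields by Zilber \cite{Zilber}. Lemma \ref{hull}(ii) is a form of a result of G\"unayd\i n and Martin-Pizarro \cite[Proposition 1.4]{GM}.

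\section{Factorization in Laurent Rings}\label{laurent}

The passage to Laurent polynomials is due to Ritt \cite{Ritt}; for coprime pairs compare \cite[\S2.1]{Yao}.

Since the exponential is not constant, the functions $e^{\mu z}$, $\mu\in K$, are distinct characters of $(K,+)$. They are therefore linearly independent over $K$, and the expression (\ref{exp}) is unique up to order.

Let $\Lambda$ be a finitely generated subgroup of $(K,+)$. It is torsion free, so it has a $\Z$-basis $b_1,\dots,b_D$, which is linearly independent over $\Q$. Let $R\subseteq\E$ be the ring of exponential polynomials whose exponents lie in $\Lambda$. Setting $Y_j=e^{b_jz}$ identifies $R$ with the unique factorization domain
\[
K[Y_1^{\pm1},\dots,Y_D^{\pm1}].
\]
We keep this notation throughout. We call $f,g\in R$ \emph{coprime} if both are nonzero and their only common divisors in $R$ are units. Note that a function with a zero in $K$ is not a unit of $R$ or of $\E$.

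\begin{lemma}\label{codim}
Let $f,g\in R$ be coprime, with coefficients in a subfield $L$ of $K$. If $f(s)=g(s)=0$, then $\td_L(e^{b_1s},\dots,e^{b_Ds})\le D-2$.
\end{lemma}

\begin{proof}
Let $A=L[Y_1^{\pm1},\dots,Y_D^{\pm1}]\subseteq R$, and let $\mathfrak p$ be the prime ideal of the elements of $A$ that vanish at $s$. The transcendence degree in question is $\dim A/\mathfrak p=D-\operatorname{ht}\mathfrak p$. If $\operatorname{ht}\mathfrak p\le1$, then $\mathfrak p$ is principal, because $A$ has unique factorization. Its generator divides $f$ and $g$ and vanishes at $s$, contrary to coprimality.
\end{proof}

\section{Shapiro's Conjecture: The Finite Dimensional Case}

This section does not use (SC). A subgroup $\Gamma$ of $K^\times$ has \emph{finite rank} if $\Gamma/\Gamma_0$ is torsion for some finitely generated subgroup $\Gamma_0$. We quote the unit equation theorem in its qualitative form.

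\begin{thm}\label{unit}
Let $\Gamma$ be a subgroup of $K^\times$ of finite rank, and let $a_1,\dots,a_n\in K^\times$. The equation
\[
a_1x_1+\cdots+a_nx_n=1
\]
has only finitely many solutions in $\Gamma^n$ that are nondegenerate, in the sense that $\sum_{i\in I}a_ix_i\ne0$ for every nonempty $I\subseteq\{1,\dots,n\}$.
\end{thm}

This follows from \cite[Theorem 1.1]{ESS}, applied to $\Gamma^n$ over the algebraic closure of $K$. The explicit bound given there is not needed, and the finiteness goes back to Evertse, van der Poorten and Schlickewei, and Laurent \cite{Laurent}. We apply it by the standard method of vanishing subsums, as in \cite{Laurent} and \cite[\S5]{ESS}.

\begin{lemma}\label{finite}
Let $f,g\in R$ be coprime, and let $W$ be a finite dimensional $\Q$-subspace of $K$. Then $W$ contains only finitely many common zeros of $f$ and $g$.
\end{lemma}

\begin{proof}
The group $\Gamma=\{e^x:x\in b_1W+\cdots+b_DW\}$ has finite rank, being the image of a finite dimensional $\Q$-space.

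Fix an order on the terms of $f$ and of $g$, and let $s\in W$ be a common zero. By repeatedly removing a minimal nonempty subsum that vanishes at $s$, partition the terms of $f$ into such subsums, and do the same for $g$. Call these subsums \emph{blocks}. A single term has no zeros, so each block has the form
\begin{equation}\label{block}
c_0e^{\nu_0z}+\cdots+c_ne^{\nu_nz},\qquad n\ge1.
\end{equation}
By minimality, the tuple
\begin{equation}\label{tuple}
\bigl(e^{(\nu_1-\nu_0)s},\dots,e^{(\nu_n-\nu_0)s}\bigr)\in\Gamma^n
\end{equation}
is a nondegenerate solution of $\sum_{i=1}^n(-c_i/c_0)x_i=1$. There are finitely many possible partitions and, by Theorem \ref{unit}, finitely many possible tuples for each block.

Suppose that $W$ contains infinitely many common zeros. Then two of them, $s\ne t$, give the same partitions and the same tuples (\ref{tuple}). In every block of $f$ or $g$ we thus have $e^{(\nu_i-\nu_0)(s-t)}=1$ for all $i$. So all the differences $\nu_i-\nu_0$ lie in
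\[
\Lambda\cap\Z\,\frac{\omega}{s-t}.
\]
This group is cyclic; let $\alpha$ generate it. Each block (\ref{block}) is then $e^{\nu_0z}P(e^{\alpha z})$ for some $P\in K[X^{\pm1}]$, and $P(e^{\alpha s})=0$. Hence $e^{\alpha z}-e^{\alpha s}$ divides every block in $R$, and so divides $f$ and $g$. As it vanishes at $s$, this contradicts coprimality.
\end{proof}

\section{A Subspace of Minimal Predimension}

Schanuel's Conjecture enters only through the next lemma.

\begin{lemma}[SC]\label{hull}
Let $k$ be a finitely generated subfield of $K$. There are a field $L$ with $k\subseteq L\subseteq K$ and a finite dimensional $\Q$-subspace $U$ of $L$ with the following properties.
\begin{enumerate}
\item[\rm(i)] If $x_1,\dots,x_r\in K$ are $\Q$-linearly independent modulo $U$, then
\[
\td_L(x_1,\dots,x_r,e^{x_1},\dots,e^{x_r})\ge r.
\]
\item[\rm(ii)] If $y_1,\dots,y_N\in L$ are distinct modulo $U$, then $e^{y_1},\dots,e^{y_N}$ are linearly independent over $L$.
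\end{enumerate}
\end{lemma}

\begin{proof}
For a finite dimensional $\Q$-subspace $V$ of $K$, let $k_V=k(v,e^v:v\in V)$, and define the \emph{predimension}
\[
\delta(V)=\td_\Q(k_V)-\dim_\Q V.
\]
If $v_1,\dots,v_n$ is a basis of $V$, then each $e^v$ with $v\in V$ has a positive power in the group generated by the $e^{v_j}$. So $k_V$ is an algebraic extension of $k(v_1,\dots,v_n,e^{v_1},\dots,e^{v_n})$. Thus $\delta(V)$ is an integer, and $\delta(V)\ge0$ by (SC). Choose $U$ with $\delta(U)$ least, and put $L=k_U$.

(i) Let $V=U+\Q x_1+\cdots+\Q x_r$. Then $\dim V=\dim U+r$, and $k_V$ is an algebraic extension of $L(x_1,\dots,x_r,e^{x_1},\dots,e^{x_r})$. Hence
\[
\td_L(x_1,\dots,x_r,e^{x_1},\dots,e^{x_r})-r=\delta(V)-\delta(U)\ge0.
\]

(ii) The classes of the $y_i$ generate a torsion free, hence free, subgroup of $L/U$. Let $x_1,\dots,x_r\in L$ represent a $\Z$-basis of it. They are $\Q$-linearly independent modulo $U$ and lie in $L$, so by (i) the elements $e^{x_1},\dots,e^{x_r}$ are algebraically independent over $L$. Write $y_i=u_i+\sum_jm_{ij}x_j$ with $u_i\in U$ and $m_{ij}\in\Z$. Then
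\[
e^{y_i}=e^{u_i}\,(e^{x_1})^{m_{i1}}\cdots(e^{x_r})^{m_{ir}},\qquad e^{u_i}\in L^\times .
\]
The vectors $(m_{i1},\dots,m_{ir})$ are distinct by hypothesis, and distinct Laurent monomials in algebraically independent elements are linearly independent.
\end{proof}

\section{Shapiro's Conjecture in Full}

We now apply the two parts of Lemma \ref{hull}, one after the other, to a single common zero.

\begin{mainlemma}[SC]
If $f,g\in R$ are coprime, then all their common zeros lie in one finite dimensional $\Q$-subspace of $K$.
\end{mainlemma}

\begin{proof}
Write $f$ as in (\ref{exp}). Let $k$ be the field generated by $b_1,\dots,b_D$ and the coefficients of $f$ and $g$, and take $L$ and $U$ from Lemma \ref{hull}.

Let $s$ be a common zero. Since the $b_j$ lie in $L$, Lemma \ref{codim} gives
\[
\td_L(b_1s,\dots,b_Ds,e^{b_1s},\dots,e^{b_Ds})\le1+(D-2)<D.
\]
By Lemma \ref{hull}(i), the $b_js$ are $\Q$-linearly dependent modulo $U$. That is, $\beta s\in U$ for some nontrivial rational combination $\beta$ of the $b_j$. As $\beta\in L^\times$ and $U\subseteq L$, we get $s\in L$.

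Hence $\mu_1s,\dots,\mu_Ns$ lie in $L$, and the equation $f(s)=0$ says that their exponentials are linearly dependent over $L$. By Lemma \ref{hull}(ii), $(\mu_i-\mu_j)s\in U$ for some $i\ne j$. So $s$ belongs to
\[
W=\sum_{i\ne j}(\mu_i-\mu_j)^{-1}U,
\]
which is finite dimensional and does not depend on $s$.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a field of characteristic $0$ with an exponential that has infinite cyclic kernel and satisfies (SC). Any $f,g\in\E$ have a common divisor $h\in\E$ that vanishes at all but finitely many of their common zeros.

In particular, if $f$ and $g$ have infinitely many common zeros, then $h$ has infinitely many zeros, so Shapiro's Conjecture holds in $K$. If in addition $f$ is irreducible in $\E$, then $f$ divides $g$.
\end{thm}

\begin{proof}
If one of $f,g$ is zero, let $h$ be the other. Otherwise let $\Lambda$ be the group generated by the exponents of $f$ and $g$, and let $h$ be a greatest common divisor of $f$ and $g$ in the corresponding ring $R$. Write $f=hf_1$ and $g=hg_1$, so that $f_1,g_1\in R$ are coprime. By the Main Lemma and Lemma \ref{finite}, $f_1$ and $g_1$ have finitely many common zeros. Every other common zero of $f$ and $g$ is a zero of $h$.

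For the last assertion, $h$ has a zero and so is not a unit. An irreducible $f$ is therefore a unit times $h$, and divides $g$.
\end{proof}

\begin{remark}
The unconditional result of \cite{PT} and \cite[\S3]{DMT} is recovered too. If $f$ is simple and nonzero, its zeros lie in finitely many cosets of some $\Z\omega/\mu$, and so span a finite dimensional $\Q$-space. This space contains the zeros of $f_1$. The proof of Theorem \ref{main} then needs only Lemma \ref{finite}, and (SC) is not used.
\end{remark}

\end{document}
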